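\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.18in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\ind}{\mathbf 1}
\newcommand{\cN}{\mathcal N}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Stochastic Domination of Gaussian Maxima:\\
One Half-Space at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mulgund's solution of the Weak Simplex Conjecture rests on a comparison of
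Gaussian maxima: if $X\sim\cN(0,R)$ has $m$ coordinates of unit variance and
$R\succeq\one\one^{\mathsf T}/m$, then
\[
  \Pp\Bigl\{\max_iX_i\leq c\Bigr\}\geq\Phi(c)^m\qquad(c\in\R),
\]
with strict inequality unless $R=I_m$.  We give a short proof of this
theorem, including strictness and singular covariances.

We remove the $m$ constraints one at a time from an exponentially weighted
Gaussian integral.  Each removal changes the weight and costs a fixed factor,
by a one-dimensional covariance inequality that comes from the intermediate
value theorem.  The only nonelementary input is Pr\'ekopa's theorem on
log-concave marginals.  No Gaussian correlation or product inequality, limit
theorem, or variational problem is needed.
\end{abstract}

\section{Introduction}

Suppose that one of $d+1$ equally likely signals of the same energy in $\R^d$
is observed in white Gaussian noise.  The Weak Simplex Conjecture, which goes
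back to Shannon \cite{Rice}, says that the signal is recovered most often when
the $d+1$ candidates form a regular simplex.  Mulgund \cite{Mul} proved it by
establishing the inequality
\begin{equation}\label{eq:intro}
  \Pp\{X_1\leq c,\ldots,X_m\leq c\}\geq\Phi(c)^m
  \qquad(c\in\R)
\end{equation}
for $X\sim\cN(0,R)$, where $R$ is a correlation matrix with $R\succeq J/m$ and
$J$ is the all-ones matrix.  The same inequality settles the Simplex Mean
Width Conjecture.  Such a matrix $R$ may have negative entries, so
\eqref{eq:intro} is not a case of Slepian's inequality.

This paper gives a new proof of \eqref{eq:intro} and of its equality case.
It consists of two lemmas on the real line and an induction on the number of
constraints.

\subsection{Proof idea}

Write $X_i=\ip{u_i}{\xi}$, with $\xi$ a standard Gaussian vector and $u_i$
unit vectors.  For a threshold $b$ and a vector $y$, consider
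\[
  A_k(y)=\E\Bigl[e^{\ip{y}{\xi}}\prod_{i\leq k}\ind_{\{X_i\leq b\}}\Bigr].
\]
Conditioning on $X_k$ writes $A_k(y)$ as $\E[f(Z)\ind_{\{Z\leq b\}}]$, where
$Z\sim\cN(0,1)$ and $f$ is log-concave.  The two factors may be negatively
correlated.  However, we can move an exponential from one to the other
without changing their product:
\[
  f(z)\,\ind_{\{z\leq b\}}
  =\bigl(e^{-tz}f(z)\bigr)\bigl(e^{tz}\ind_{\{z\leq b\}}\bigr).
\]
The main observation is that for a suitable $t$ the two new factors have a
common superlevel interval, the second at the level of its mean.  Their
covariance is then nonnegative, and
\[
  A_k(y)\geq\kappa\,A_{k-1}(y-tu_k),
  \qquad
  \kappa=\min_s\E\bigl[e^{sZ}\ind_{\{Z\leq b\}}\bigr].
\]
We never need to know $t$, because $A_0\geq1$ everywhere.  After $m$ steps we
have $A_m(y)\geq\kappa^m$ for \emph{every} $y$.  One explicit choice of $b$
and $y$ turns this bound into \eqref{eq:intro}.

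\subsection{Relation to prior work}

The original proof \cite{Mul} has two parts.  The first is a product
inequality for centered log-concave functions.  It is obtained either from
the forward--reverse Brascamp--Lieb theorem of Milman, Nakamura, and Tsuji
\cite{MNT}, or from the \v{S}id\'ak--Khatri inequality by repeated
self-convolution and the central limit theorem.  The second part finds $m$
tilts and $m$ endpoints that meet the centering conditions and reproduce the
threshold $c$, by maximizing a concave functional built from the inverse
Mills ratio.  Strictness at every threshold was proved independently in
\cite[Appendix~B]{Mul} and by Su, Yang, Xu, and I \cite{SYXI}, using strict
rectangle inequalities.  Bakshi \cite{Bak} extends the bound at $c=0$ by the
same two-part method.

Two later theorems imply \eqref{eq:intro}.  Mulgund \cite{Mul2} shows that the
regular simplex has the stochastically largest Gaussian maximum among all
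correlation matrices.  That proof combines semidefinite optimality conditions
at a minimizing covariance with estimates for the Gaussian measures of facets.
Jin, Li, Tan, and Wang \cite{JLTW} prove the spherical cap conjecture, using a
first variation, a projective change of variables, and the
Borell--Brascamp--Lieb inequality.  Both results are stronger than
\eqref{eq:intro}, and we do not reprove them.

From \cite{Mul} we take the idea of working with truncated exponentials and a
Gaussian change of measure, the constants $r$ and $b$ of
Lemma~\ref{lem:constant}, and the reduction in
Section~\ref{sec:applications}.  Removing one constraint at a time by
conditioning and log-concavity is the scheme of the classical proof of the
\v{S}id\'ak--Khatri inequality \cite{Khatri,Sidak}, and the sign argument for
a covariance is that of Chebyshev's integral inequality.  The closest relative
of Lemma~\ref{lem:covariance} that we know is the theorem of Szarek and Werner
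\cite{SW}: a convex body and a strip are nonnegatively correlated under
Gaussian measure when their centroids lie on one hyperplane parallel to the
strip.  Nakamura and Tsuji \cite{NT} treat two convex sets with the same
centroid.  What is new here is to choose the tilt by matching level intervals
instead of centroids, and to run the induction over all tilts at once.  These
two choices replace both parts of the original proof.

\subsection{Organization}

Section~\ref{sec:results} states the theorem.  Section~\ref{sec:line} contains
the two one-dimensional lemmas, Section~\ref{sec:induction} the induction, and
Section~\ref{sec:proof} the final substitution.
Section~\ref{sec:applications} recalls how the coding theorem follows.

\section{Main results}\label{sec:results}

Fix $m\geq2$.  The letters $Z,Z_1,\ldots,Z_m$ denote independent standard
Gaussian variables, with density $\varphi$ and distribution function $\Phi$.
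Correlation matrices are allowed to be singular.  A function $f\geq0$ is
log-concave if $\log f$ is concave, with the value $-\infty$ permitted.

\begin{theorem}[{Mulgund \cite[Theorem~2.1 and Appendix~B]{Mul}}]
\label{thm:main}
Suppose that $X\sim\cN(0,R)$, where $R$ is an $m\times m$ correlation matrix
and $R-J/m$ is positive semidefinite.  For every $c\in\R$,
\begin{equation}\label{eq:main}
  \Pp\Bigl\{\max_iX_i\leq c\Bigr\}\geq\Phi(c)^m,
\end{equation}
and the inequality is strict if $R\neq I_m$.  In particular
$\max_iX_i\leq_{\mathrm{st}}\max_iZ_i$, and the two maxima are equal in law
exactly when $R=I_m$.
\end{theorem}

\begin{corollary}[Weak Simplex Conjecture \cite{Mul}]\label{cor:wsc}
Fix $\lambda>0$ and put $m=d+1$.  One of the signals
$\lambda x_1,\ldots,\lambda x_m$, where the $x_i$ are unit vectors in $\R^d$,
is chosen uniformly and observed in standard Gaussian noise.  The success
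probability of maximum-likelihood decoding is largest when, and only when,
the $x_i$ are the vertices of a regular simplex.
\end{corollary}

We use one outside result.

\begin{theorem}[Pr\'ekopa \cite{Prekopa}]\label{thm:prekopa}
If $H:\R\times\R^n\to[0,\infty)$ is log-concave and $H(z,\cdot)$ is integrable
for every $z$, then $z\mapsto\int_{\R^n}H(z,v)\,dv$ is log-concave.
\end{theorem}

We also use the shift formula obtained by completing the square.  For a
standard Gaussian vector $\xi$ in $\R^n$, a vector $y\in\R^n$, and a Borel set
$K\subseteq\R^n$,
\begin{equation}\label{eq:shift}
  \E\bigl[e^{\ip{y}{\xi}}\ind_K(\xi)\bigr]
  =e^{\norm{y}^2/2}\,\Pp\{\xi+y\in K\}.
\end{equation}

\section{A one-dimensional covariance inequality}\label{sec:line}

Fix $c\in\R$ from now on, and put
\[
  r=\frac{\varphi(c)}{\Phi(c)},\qquad
  b=c+r,\qquad
  \kappa=e^{r^2/2}\Phi(c),\qquad
  L(t)=\E\bigl[e^{tZ}\ind_{\{Z\leq b\}}\bigr].
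\]

\begin{lemma}\label{lem:constant}
$L(t)\geq\kappa$ for every $t\in\R$.
\end{lemma}

\begin{proof}
The function $L$ is convex, and $L(t)=e^{t^2/2}\Phi(b-t)$ by
\eqref{eq:shift}.  Since $L'(r)=e^{r^2/2}\bigl(r\Phi(c)-\varphi(c)\bigr)=0$,
its minimum is $L(r)=\kappa$.
\end{proof}

The next lemma is the key step.

\begin{lemma}\label{lem:covariance}
Let $f:\R\to[0,\infty)$ be log-concave and positive on $(-\infty,b)$.  There
is a $t\geq0$ such that
\begin{equation}\label{eq:covariance}
  \E\bigl[f(Z)\ind_{\{Z\leq b\}}\bigr]\geq L(t)\,\E\bigl[e^{-tZ}f(Z)\bigr],
\end{equation}
with strict inequality unless $e^{-tz}f(z)$ is constant almost everywhere.
\end{lemma}

\begin{proof}
The concave function $\log f$ lies below an affine function, so all the
expectations are finite.  Put
\[
  h_t(z)=e^{-tz}f(z),\qquad g_t(z)=e^{tz}\ind_{\{z\leq b\}}.
\]
It is enough to find $t\geq0$ such that
\begin{equation}\label{eq:sign}
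  \bigl(h_t(z)-h_t(b)\bigr)\bigl(g_t(z)-L(t)\bigr)\geq0
  \qquad\text{for all }z\in\R.
\end{equation}
Indeed, since $\E g_t(Z)=L(t)$, the Gaussian mean of this product is the left
side of \eqref{eq:covariance} minus the right side.  The second factor
vanishes at one point at most, so the mean is zero only if $h_t=h_t(b)$ almost
everywhere.

Suppose first that $f\geq f(b)$ on $(-\infty,b)$.  As $f$ is log-concave and
positive on that half-line, $f\leq f(b)$ on $(b,\infty)$.  Thus
\eqref{eq:sign} holds with $t=0$.

Otherwise $f(p)<f(b)$ for some $p<b$.  Then $f(b)>0$, and by concavity the
chord slope
\[
  \sigma(z)=\frac{\log f(b)-\log f(z)}{b-z}\qquad(z<b)
\]
is continuous and nonincreasing, with $\sigma(p)>0$.  For $t>0$ set
$z_t=t^{-1}\log L(t)$.  We have $z_t<b$ because $L(t)<e^{tb}$, and
\begin{equation}\label{eq:level}
  g_t\geq L(t)\ \text{ on }[z_t,b],
  \qquad
  g_t<L(t)\ \text{ elsewhere}.
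\end{equation}
The point $z_t$ depends continuously on $t$.  It tends to $-\infty$ as
$t\downarrow0$, since $L(0)=\Phi(b)<1$.  For $t\geq1$, Jensen's inequality
gives $L(t)=\E[g_1(Z)^t]\geq L(1)^t$, that is, $z_t\geq z_1$.  Hence
\[
  \sigma(z_t)\geq\sigma(p)>t\ \text{ for small }t>0,
  \qquad
  \sigma(z_t)\leq\sigma(z_1)<t\ \text{ for large }t.
\]
By the intermediate value theorem, $\sigma(z_t)=t$ for some $t>0$.  This
equation says that $h_t(z_t)=h_t(b)$.  A log-concave function that takes the
same positive value at two points is at least that value between them and at
most that value elsewhere.  Together with \eqref{eq:level}, this gives
\eqref{eq:sign}.
\end{proof}

\section{Removing the constraints}\label{sec:induction}

Let $R$ be as in Theorem~\ref{thm:main}.  Write $R-J/m$ as the Gram matrix of
$v_1,\ldots,v_m\in\R^m$, and define $u_i=(v_i,1/\sqrt m)$ and $w=(0,\sqrt m)$
in $\R^{m+1}$.  Then
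\begin{equation}\label{eq:vectors}
  \ip{u_i}{u_j}=R_{ij},\qquad \ip{u_i}{w}=1,\qquad \norm{w}^2=m.
\end{equation}
In particular the $u_i$ are unit vectors.  We realize $X$ as
$X_i=\ip{u_i}{\xi}$, where $\xi$ is a standard Gaussian vector in $\R^{m+1}$.
For $0\leq k\leq m$ and $y\in\R^{m+1}$, let
\[
  K_k=\{x\in\R^{m+1}:\ip{u_i}{x}\leq b\text{ for }1\leq i\leq k\},
  \qquad
  A_k(y)=\E\bigl[e^{\ip{y}{\xi}}\ind_{K_k}(\xi)\bigr].
\]

\begin{proposition}\label{prop:induction}
$A_m(y)\geq\kappa^m$ for every $y\in\R^{m+1}$.  The inequality is strict if
$R\neq I_m$.
\end{proposition}

\begin{proof}
Fix $k\geq1$ and $y$.  Write $\xi=X_ku_k+\eta$, where $\eta$ is a standard
Gaussian vector in $u_k^\perp$, independent of $X_k$.  Define
\[
  f(z)=\E\bigl[e^{\ip{y}{zu_k+\eta}}\ind_{K_{k-1}}(zu_k+\eta)\bigr]<\infty.
\]
The integrand, multiplied by the density of $\eta$, is jointly log-concave on
$\R\times u_k^\perp$.  So $f$ is log-concave by Theorem~\ref{thm:prekopa}.  If
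$z<b$, then by \eqref{eq:vectors} the hyperplane $zu_k+u_k^\perp$ contains
$zw$, which is an interior point of $K_{k-1}$.  Hence $f(z)>0$.
Lemmas~\ref{lem:covariance} and~\ref{lem:constant} now give a $t$ such that
\begin{equation}\label{eq:step}
  A_k(y)=\E\bigl[f(Z)\ind_{\{Z\leq b\}}\bigr]
  \geq\kappa\,\E\bigl[e^{-tZ}f(Z)\bigr]
  =\kappa\,A_{k-1}(y-tu_k).
\end{equation}
Applying this for $k=m,m-1,\ldots,1$, we obtain a vector $y'$ with
\[
  A_m(y)\geq\kappa^mA_0(y')=\kappa^me^{\norm{y'}^2/2}\geq\kappa^m.
\]

If $R\neq I_m$, relabel the coordinates so that $\rho=R_{12}\neq0$.  We claim
that \eqref{eq:step} is strict at $k=2$, whatever $y$ is.  At that step
\[
  e^{-z\ip{y}{u_2}}f(z)
  =\E\bigl[e^{\ip{y}{\eta}}\ind_{\{\ip{u_1}{\eta}\leq b-\rho z\}}\bigr].
\]
The right side is bounded in $z$ and tends to zero as $\rho z\to+\infty$.  It
therefore cannot agree almost everywhere with a function $Ce^{\theta z}$,
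$C>0$.  So $e^{-tz}f(z)$ is not almost everywhere constant, and the strict
case of Lemma~\ref{lem:covariance} applies.
\end{proof}

\section{Proof of the stochastic comparison}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $y=rw$.  By \eqref{eq:vectors}, $\norm{y}^2=mr^2$ and
$\ip{u_i}{\xi+y}=X_i+r$.  Since $b=c+r$, formula \eqref{eq:shift} and
Proposition~\ref{prop:induction} give
\[
  e^{mr^2/2}\,\Pp\Bigl\{\max_iX_i\leq c\Bigr\}
  =A_m(rw)\geq\kappa^m=e^{mr^2/2}\,\Phi(c)^m,
\]
strictly if $R\neq I_m$.  This proves \eqref{eq:main} and its strict form for
the arbitrary threshold $c$.  Finally, $\Phi^m$ is the distribution function
of $\max_iZ_i$, and $X$ has the law of $(Z_1,\ldots,Z_m)$ when $R=I_m$.
\end{proof}

\begin{remark}
The value $\norm{w}^2=m$ was used only in the last display.  If
$R\succeq\delta J$ for some $\delta>0$, the construction in
Section~\ref{sec:induction} with $\delta$ in place of $1/m$ gives
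$\norm{w}^2=1/\delta$, and hence
\[
  \Pp\Bigl\{\max_iX_i\leq c\Bigr\}
  \geq\Phi(c)^m\exp\Bigl\{\frac{r^2}{2}\Bigl(m-\frac1\delta\Bigr)\Bigr\}.
\]
At $c=0$ we have $r^2/2=1/\pi$, and this is Bakshi's orthant bound
\cite[Section~4]{Bak}.
\end{remark}

\section{Applications}\label{sec:applications}

For completeness we recall the passage from Theorem~\ref{thm:main} to codes,
following \cite[Section~3]{Mul}.

\begin{proof}[Proof of Corollary~\ref{cor:wsc}]
Let $G$ be the Gram matrix of the $x_i$, let $W\sim\cN(0,I_d)$ be independent
of $Z$, and put $S=\max_i\ip{x_i}{W}$.  The success probability is $1/m$ times
the integral of the largest of the $m$ output densities, which equals
$m^{-1}e^{-\lambda^2/2}\,\E e^{\lambda S}$.

Put $\alpha=(m-1)/m$ and $X_i=\sqrt\alpha\,\ip{x_i}{W}+Z/\sqrt m$.  The
covariance $R=\alpha G+J/m$ of $X$ satisfies the hypothesis of
Theorem~\ref{thm:main}.  It equals $I_m$ exactly when $G_{ij}=-1/(m-1)$ for
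all $i\neq j$, that is, for the regular simplex.  With
$\mu=\lambda/\sqrt\alpha$,
\[
  e^{\mu^2/(2m)}\,\E e^{\lambda S}
  =\E e^{\mu\max_iX_i}
  =\int_\R\mu e^{\mu c}\,\Pp\Bigl\{\max_iX_i>c\Bigr\}\,dc.
\]
By Theorem~\ref{thm:main}, the last integral is largest when $R=I_m$, and only
then.
\end{proof}

Likewise $\sqrt\alpha\,\E S=\E\max_iX_i$ is maximized only by the regular
simplex, which is the Gaussian form of the Simplex Mean Width Conjecture.  The
remaining applications in \cite[Section~7]{Mul} are deduced there from
Theorem~\ref{thm:main} and carry over unchanged.

\section*{Tool and computational resource disclosure}

This paper was written by a large language model.  The proofs use no machine
computation and have not been formally verified.

\end{document}
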